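\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{xspace}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep,leftmargin=2.1em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\textsc{Pinwheel Packing}\xspace}
\newcommand{\PC}{\textsc{Pinwheel Covering}\xspace}
\newcommand{\DPP}{\textsc{Dense Pinwheel Packing}\xspace}
\newcommand{\NDS}{\textsc{Notched Daily Scheduling}\xspace}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}

\title{Pinwheel Packing and Covering Are Strongly PSPACE-Complete}
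\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Given periods $a_1,\ldots,a_k$, a pinwheel schedule executes one task at
  each integer time.  Task $i$ must appear at least once (packing) or at most
  once (covering) in any $a_i$ consecutive times.  The density of the instance
  is $\sum_i1/a_i$.

  We prove that both problems are PSPACE-complete when the periods are listed
  explicitly in unary.  Kobayashi, Lin, and Swernofsky proved strong
  NP-completeness at density one.  Fotakis et al.\ proved PSPACE-completeness
  of packing using exponentially large periods, and left both the unary case
  and covering open.  We also locate the transition between the two complexity
  classes.  On instances of unary length $N$ whose density is within
  $N^{-\gamma}$ of one, both problems are PSPACE-complete for $\gamma<2$ and
  NP-complete for $\gamma\ge2$.  Covering is PSPACE-complete in every density
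  interval within its nontrivial range $(1,1.264\ldots)$.  For packing the same
  holds within $(0.876\ldots,1)$, whereas densities slightly above the
  feasibility threshold $5/6$ admit a polynomial-time algorithm.
\end{abstract}

\section{Introduction}

The \PP problem of Holte et al.~\cite{Holte} asks whether $k$ recurring tasks
can share one machine forever, one task per slot, if task $i$ has to run at
least once in any $a_i$ consecutive slots.  In its dual, \PC~\cite{KS,KKK},
every slot has to be filled and task $i$ may run at most once in any $a_i$
consecutive slots.  The \emph{density} of $A=(a_1,\ldots,a_k)$ is
\[
  \dens(A)=\sum_{i=1}^k\frac1{a_i}.
\]
Packing requires density at most one, and covering requires density at least
one.  At density exactly one the two problems coincide with \DPP, which asks
for a partition of $\Z$ into residue classes with moduli $a_1,\ldots,a_k$.

Throughout, an instance is an explicit list with one entry per task.  Both
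problems lie in PSPACE whether the entries are written in binary or in unary.
Hardness for the unary encoding is called \emph{strong} hardness.

After a conditional lower bound by Jacobs and Longo~\cite{JL}, Kleinberg and
Mishra~\cite{KM} proved that \DPP is NP-hard in binary.  Kobayashi, Lin, and
Swernofsky then proved that it is NP-complete in unary
\cite[Theorem~1.1]{KLS}.  Dense instances cannot give more than NP-hardness,
since one residue per task certifies feasibility.

Fotakis, Kanellopoulos, Mitropoulos, Pagourtzis, Papadimitriou, Pergaminelis,
and Tolias~\cite{Fot} recently proved that \PP is PSPACE-complete in binary,
even for densities in $(1-\varepsilon,1)$ with $\varepsilon>0$ fixed.  Some
periods in their reduction are exponentially large.  They list PSPACE-hardness
in unary as open, and they also leave open whether their arguments transfer to
covering; see also~\cite{Kan}.  Thus the best lower bound for unary packing,
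and for covering in either encoding, has been NP-hardness.

We settle both questions, and we determine how close to density one the
PSPACE-hardness extends.  Write $N=k+\sum_ia_i$ for the unary length of an
instance.

\begin{theorem}[Main theorem]\label{thm:main}
  \PP and \PC are PSPACE-complete with explicitly listed unary periods.  More
  precisely, fix a rational $\gamma\ge0$ and restrict either problem to unary
  instances with $|\dens(A)-1|\le N^{-\gamma}$.
  \begin{enumerate}[label=(\roman*)]
    \item If $\gamma<2$, the restricted problem is PSPACE-complete.
    \item If $\gamma\ge2$, it has the same YES-instances as \DPP, and so it is
      NP-complete.
  \end{enumerate}
\end{theorem}

The NP-hardness in (ii) is the theorem of~\cite{KLS}, which we use without
reproving it.  We also consider densities far from one.  Packing is always
feasible at density at most $5/6$~\cite{Kaw}.  Covering is always feasible at
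density at least $\alpha^*$~\cite{KK,Mis}, where
\[
  \alpha^*:=\sum_{j\ge0}\frac1{2^j+1}=1.264\ldots,
  \qquad\text{and we put}\qquad
  \rho_0:=\sum_{j\ge0}\frac1{3\cdot2^j-1}=0.876\ldots.
\]

\begin{theorem}[Other densities]\label{thm:windows}
  Let $I$ be a fixed open interval with rational endpoints.
  \begin{enumerate}[label=(\roman*)]
    \item If $I$ meets $(1,\alpha^*)$, then unary \PC is PSPACE-complete on
      instances with density in $I$.
    \item If $I$ meets $(\rho_0,1)$, then unary \PP is PSPACE-complete on
      instances with density in $I$.
    \item There is a constant $\varepsilon_0>0$ such that \PP is solvable in
      polynomial time, even in binary, on instances with density at most
      $5/6+\varepsilon_0$.
  \end{enumerate}
\end{theorem}

Part (i) covers the whole nontrivial range for covering.  Part (iii) shows that
the analogous statement for packing is false unless
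$\mathrm P=\mathrm{PSPACE}$.  Its proof uses a computer-verified lemma of
Kawamura~\cite{Kaw}.  We do not determine the complexity of packing for
densities between $5/6+\varepsilon_0$ and $\rho_0$.

Our reduction passes through the \emph{Daily Scheduling} model of~\cite{Fot}.
In this model a job recurs after an exact number of days, its hour may increase
only by a prescribed amount, and a calendar may declare some hours unavailable.
Several other devices also appear in~\cite{Fot}: encoding such a job by a
period of the form $Lm+\delta$, spreading days apart by repeated doubling,
forcing maximal ascents by counting, and ordering the hours up to reflection
with private primes and unit ascents.  From~\cite{KLS} we take the idea of
keeping periods small by using boundedly many \emph{marker} primes in each of
them and filling the remaining classes locally.

Three ingredients are new.  First, a calendar of only two days already gives a
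PSPACE-hard problem, so the order of the days never has to be enforced.
Second, we let the schedule choose its own calendar and test that choice with a
\emph{ruler}, a list of jobs whose periods contain at most two markers each.
The ruler and the computation run on different days, so they interact only
through the calendar.  Third, we pass to pinwheel instances by an exact
counting argument that works equally for packing and covering.

\paragraph{Organization.}
Section~\ref{sec:model} fixes notation and proves that rigidity persists near
density one.  Section~\ref{sec:reduction} presents the source problem and the
reduction.  Soundness and completeness are proved in Sections~\ref{sec:sound}
and~\ref{sec:complete}, and Section~\ref{sec:size} bounds the size and derives
Theorem~\ref{thm:main}.  Section~\ref{sec:windows} proves
Theorem~\ref{thm:windows}.  Hardness of the source problem is shown in
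Appendix~\ref{app:source}.

\section{The languages and near-dense rigidity}\label{sec:model}

\subsection{Instances and feasibility}

We write $[k]=\{1,\ldots,k\}$ and $[r]_a=r+a\Z$.  Intervals of time consist of
integers.  To treat the two problems together, set
\[
  \eta=+1\ \text{ for packing},\qquad \eta=-1\ \text{ for covering}.
\]

\begin{definition}[Pinwheel schedules]
  Let $A=(a_1,\ldots,a_k)$ be a nonempty list of positive integers.  For a
  \emph{schedule} $\sigma:\Z\to[k]$, let $c_i(s)$ be the number of
  $t\in[s,s+a_i)$ with $\sigma(t)=i$.  The schedule is \emph{feasible} if
  $\eta(c_i(s)-1)\ge0$ for all $i$ and $s$.  The instance is feasible if it has
  a feasible schedule.
\end{definition}

In a feasible schedule, consecutive executions $t<t'$ of task $i$ satisfy
$\eta(t'-t-a_i)\le0$.  This condition is also sufficient when every task is
executed infinitely often in both directions.

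Record for each task the time since its last execution, truncated at its
period.  Feasible schedules are the two-sided walks in a finite graph on these
records.  Hence a feasible instance has a periodic feasible schedule, and both
problems belong to PSPACE~\cite{Holte,KK}.  All density restrictions in our
theorems can be tested in polynomial time.

\subsection{Rigidity near density one}

The next lemma ends with the recurrence argument familiar from the theorem of
Fine and Wilf~\cite{FW}.

\begin{lemma}[Near-dense rigidity]\label{lem:gap}
  Suppose that $A$ is feasible for packing or for covering and that
  $|\dens(A)-1|\le N^{-2}$.  Then some classes
  $[r_1]_{a_1},\ldots,[r_k]_{a_k}$ partition $\Z$.  In particular,
  $\dens(A)=1$ and $A$ is feasible for both problems.
\end{lemma}

\begin{proof}
  Take a feasible schedule of period $P$ in which task $i$ is executed $n_i$
  times per period.  Since $\sum_{s=1}^Pc_i(s)=a_in_i$ and $\sum_in_i=P$,
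  \[
    \sum_i\frac1{a_i}\sum_{s=1}^P|c_i(s)-1|
      =\eta\sum_i\Bigl(n_i-\frac P{a_i}\Bigr)
      =P\,|1-\dens(A)|\le\frac P{N^2}.
  \]
  As $a_i<N$, fewer than $P/N$ pairs $(i,s)\in[k]\times[P]$ have
  $c_i(s)\ne1$.  Each window $[s,s+a_i)$ lies in at most $N$ intervals of
  length $N$.  So some interval $J$ of length $N$ contains no window with
  $c_i(s)\ne1$.  Within $J$, each task $i$ then occupies exactly the slots of
  one class $[r_i]_{a_i}$.

  The function $f=\sum_i\mathbf 1_{[r_i]_{a_i}}-1$ vanishes on $J$.  It
  satisfies the linear recurrence with characteristic polynomial
  $\prod_i(z^{a_i}-1)$, which has degree less than $N$ and nonzero constant
  term.  Therefore $f$ vanishes on all of $\Z$.
\end{proof}

\section{Source problem and reduction}\label{sec:reduction}

\subsection{The source problem}

We use the model of~\cite{Fot} with a two-day calendar.  There are \emph{days}
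$t\in\Z$ and \emph{hours} $j\in[w]$.  A \emph{cell}
$(j,b)\in[w]\times\{0,1\}$ stands for all pairs $(j,t)$ with
$t\equiv b\pmod2$; we call $j$ its hour and $b$ its parity.  A \emph{board} of
width $w$ is a set of cells, and the \emph{complete board} has all $2w$ cells.
An hour is \emph{full} in a board if both of its cells are present.

\begin{definition}[Tilings]
  A \emph{job} is a pair of integers $(m,\delta)$, its \emph{period} $m\ge1$
  and its \emph{ascent bound} $\delta\ge0$.  A \emph{route} for this job is a
  class $[r]_m$ of \emph{due days} together with a periodic map
  $x:[r]_m\to[w]$ satisfying $x(t+m)-x(t)\le\delta$.  The route occupies the
  pairs $(x(t),t)$.  A list of jobs \emph{tiles} a board $\cC$ if its jobs have
  routes that partition the pairs belonging to the cells of $\cC$.
\end{definition}

The \emph{weight} of a list is the sum of $1/m$ over its jobs.  A list that
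tiles $\cC$ has weight $|\cC|/2$.  A job with $\delta=0$ is \emph{rigid}; it
stays at one hour because routes are periodic.  The other jobs are
\emph{moving}.  The maps $(j,t)\mapsto(j,t+1)$ and $(j,t)\mapsto(w+1-j,-t)$
carry routes to routes.  Hence a list that tiles $\cC$ also tiles the boards
obtained from $\cC$ by exchanging the parities, by reversing the hours, or by
doing both.

\begin{definition}
  A board is \emph{notched} if every hour has at least one cell and every hour
  not divisible by $3$ is full.  An instance of \NDS is an explicitly listed
  notched board $\cC$ of width $w$ and a list $\cJ$ of weight $|\cC|/2$ whose
  jobs have periods in $\{1,3\}$ and ascent bounds at most $w$.  The question
  is whether $\cJ$ tiles $\cC$.
\end{definition}

The weight condition implies that $\cJ$ has at most $3w$ jobs.

\begin{theorem}[Two-day calendars]\label{thm:source}
  \NDS is PSPACE-hard under polynomial-time many-one reductions.
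\end{theorem}

Appendix~\ref{app:source} derives this from Periodic SAT.

\subsection{The reduction}

Fix a source instance $(\cC,\cJ)$ of width $w$.  For a list $\mathcal L$ of
jobs, let $q\mathcal L$ be the list with all periods multiplied by $q$ and the
same ascent bounds.

\paragraph{Rulers and plugs.}
Define a graph $H$ on the vertex set $\cC$.  Two cells are adjacent if their
parities differ and their hours differ by at most one.  The \emph{length}
$\lambda_{uv}\in\{0,1\}$ of an edge $uv$ is the distance between the hours.
Every degree is at most three.  Of any two consecutive hours one is full, so
they are joined by an edge and $H$ is connected.

Give the cells $u\in\cC$ distinct primes $p_u\ge7$, called \emph{markers}.  The
\emph{ruler} $\cR$ consists of
\begin{itemize}
  \item for each cell $u$, a total of $p_u-\deg u$ \emph{anchors} $(2p_u,0)$;
  \item for each edge $uv$, one \emph{link} $(p_up_v,\lambda_{uv})$ and
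    $p_u+p_v-2$ \emph{fillers} $(2p_up_v,0)$.
\end{itemize}
Its weight is
\[
  \sum_u\frac{p_u-\deg u}{2p_u}
  +\sum_{uv}\Bigl(\frac1{2p_u}+\frac1{2p_v}\Bigr)=\frac{|\cC|}2.
\]
Build a second ruler $\cR'$ in the same way with a disjoint set of markers,
using the first $2|\cC|$ primes from $7$ on for the two rulers together.  Let
$\cK_0$ consist of
\[
  2w-|\cC|\ \text{ \emph{plugs} }(2,0)
  \qquad\text{and the jobs of}\qquad 3\cR,\quad 3\cR',\quad 3\cJ.
\]
This list has weight $w$.  It has at most $7w$ moving jobs: at most $3w$ from
$\cJ$ and at most $2w$ from each ruler.

\paragraph{Doubling.}
Let $\cK_{h+1}$ consist of $2\cK_h$ and $w$ new jobs $(2,0)$.  Every $\cK_h$
has weight $w$ and ascent bounds at most $w$.  It has at most $7w$ moving jobs,
each of period at least $2^h$.

\paragraph{The pinwheel instance.}
Set $L=w(w+1)$ and take an integer $h$ with
\begin{equation}\label{eq:h}
  2^h>28wL.
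\end{equation}
Write $(m_i,\delta_i)$ for the jobs of $\cK_h$.  The target instance $A_h$ has
\begin{equation}\label{eq:target}
  L-w\ \text{ \emph{wall} tasks of period }L
  \qquad\text{and, for each job $i$,}\qquad
  \text{one task of period }Lm_i+\eta\delta_i.
\end{equation}

\begin{proposition}[Density]\label{prop:density}
  We have $|\dens(A_h)-1|\le7w\cdot4^{-h}$.
\end{proposition}

\begin{proof}
  With all $\delta_i$ replaced by zero, the density would be $(L-w)/L+w/L=1$.
  A moving job changes it by at most
  $\delta_i/\bigl(Lm_i(Lm_i-\delta_i)\bigr)\le m_i^{-2}\le4^{-h}$.
\end{proof}

\section{Soundness}\label{sec:sound}

We undo the three steps in reverse order.  The first lemma shows that any
irregularity of the walls costs more slots than the other tasks can save from
it.

\begin{lemma}[The walls delimit days]\label{lem:walls}
  If $A_h$ is feasible, then $\cK_h$ tiles the complete board.
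\end{lemma}

\begin{proof}
  Take a feasible schedule of period $P$, and let $U$ be the set of slots not
  used by walls.  Let the task of job $i$ be executed $n_i$ times per period.
  Define
  \[
    e(s):=\eta\bigl(w-|U\cap[s,s+L)|\bigr),
    \qquad
    \Gamma_i:=\eta(P-Lm_in_i).
  \]
  The wall constraints give $e(s)\ge0$.  Since $\sum_i1/m_i=w$,
  \begin{equation}\label{eq:balance}
    E:=\sum_{s=1}^Pe(s)=\eta\Bigl(wP-L\sum_in_i\Bigr)
      =\sum_i\frac{\Gamma_i}{m_i}.
  \end{equation}
  Call $s$ a \emph{defect} if $e(s)>0$.  There are at most $E$ defects per
  period.  We claim that
  \begin{equation}\label{eq:gain}
    \Gamma_i\le0\ \text{ if $i$ is rigid},
    \qquad
    \Gamma_i\le4LE\ \text{ if $i$ is moving}.
  \end{equation}

  If $n_i=0$, then $\eta=-1$ and $\Gamma_i<0$.  Suppose $n_i>0$.  A \emph{hop}
  is an interval $[t,t']$ between consecutive executions of task $i$, and its
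  \emph{excess} is $\eta(t'-t-Lm_i)$.  Every excess is at most
  $\delta_i\le w$, and the excesses in one period sum to $\Gamma_i$.  This
  proves the claim for rigid jobs.

  Consider consecutive executions $t_0<\cdots<t_r$ such that $[t_0,t_r]$ has no
  defect.  If $e(s)=e(s+1)=0$, then $s\in U$ exactly when $s+L\in U$.  So on
  $[t_0,t_r]$ the set $U$ agrees with a union $U'$ of $w$ classes modulo $L$.
  As $L=w(w+1)$, some two consecutive elements of $U'$ differ by more than $w$.
  Cut $\Z$ into \emph{blocks} of length $L$ at the translates of this gap, and
  number the blocks from left to right.  Elements of $U'$ in different blocks
  differ by more than $w$.  The points
  \[
    y_j:=t_j-jLm_i
  \]
  lie in $U'$, and $\eta(y_{j+1}-y_j)\le w$ because this is the excess of a
  hop.  Hence $\eta$ times the block number of $y_j$ is nonincreasing in $j$.
  It follows that the total excess $\eta(y_r-y_0)$ of these hops is less
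  than~$L$.

  If $E=0$, this bound holds over arbitrarily many periods, so $\Gamma_i\le0$.
  If $E>0$, then at least one and at most $2E$ hops per period contain a
  defect.  The other hops form at most $2E$ maximal runs per period.  Thus
  $\Gamma_i\le2Ew+2EL\le4LE$, which proves \eqref{eq:gain}.

  Now \eqref{eq:balance} and \eqref{eq:gain} give $E\le4LE\cdot7w\,2^{-h}$, so
  $E=0$ by \eqref{eq:h}.  Applying them once more gives $\Gamma_i=0$ for
  every~$i$.  Therefore $U$ is itself a union of $w$ classes modulo $L$, and
  one division into blocks serves for all tasks.  For each task the sequence
  $(y_j)_{j\in\Z}$ is periodic, since $P=Lm_in_i$.  Its block number is
  monotone and hence constant.  So task $i$ is executed exactly once in every
  $m_i$-th block and nowhere else.

  Regard the blocks as days.  Number the $w$ elements of $U$ in each block as
  hours, from left to right if $\eta=1$ and from right to left if $\eta=-1$.
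  If the hour of task $i$ increases by $d>0$ from $t_j$ to $t_{j+1}$, then
  $d\le\eta(y_{j+1}-y_j)\le\delta_i$.  Thus the tasks follow routes, and these
  routes tile the complete board.
\end{proof}

\begin{lemma}[Undoing a doubling]\label{lem:undouble}
  For every $g\ge0$, if $\cK_{g+1}$ tiles the complete board, then so does
  $\cK_g$.
\end{lemma}

\begin{proof}
  The $w$ new jobs fill $w$ cells.  Number the remaining cells $1,\ldots,w$,
  first the even cells by increasing hour and then the odd cells by increasing
  hour.  Send a pair $(j,t)$ in the cell numbered $j'$ to
  $(j',\lfloor t/2\rfloor)$.  Each job of $2\cK_g$ has even period and so uses
  cells of a single parity.  Among those cells the numbering preserves order
  and does not increase distances.  Hence the image is a tiling by $\cK_g$.
\end{proof}

For the next two lemmas, fix a tiling of the complete board by $\cK_0$.  A
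\emph{phase} is a class of days modulo $3$.  Every job other than a plug is due
in a single phase.  The first lemma uses only the number of jobs due on each
day.

\begin{lemma}[A ruler stays in one phase]\label{lem:phase}
  All jobs of $3\cR$ are due in the same phase.  The anchors of each cell $u$
  are due on days of one parity, and adjacent cells have opposite parities in
  this sense.  The same holds for $3\cR'$.
\end{lemma}

\begin{proof}
  In $3\cR$, anchors have period $6p_u$, links have period $3p_up_v$, and
  fillers have period $6p_up_v$.  Fix $s\in\{0,\ldots,5\}$ and consider days
  $t\equiv s\pmod6$.  Let $F_u^s(z)$ be the number of anchors of $u$ that are
  due when $t\equiv z\pmod{p_u}$.  Let $F_{uv}^s(z,z')$ be the number of jobs
  of the edge $uv$, link and fillers together, that are due when
  $t\equiv z\pmod{p_u}$ and $t\equiv z'\pmod{p_v}$.

  Let $M$ be the least common multiple of $6$ and the periods of all jobs
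  outside $3\cR$.  It is coprime to the markers of $\cR$.  On the days
  $t\equiv s\pmod M$, the number of due jobs outside $3\cR$ is constant, while
  the residues $z_u=t\bmod p_u$ take all combinations of values.  Exactly $w$
  jobs are due each day, so
  \begin{equation}\label{eq:constant}
    \sum_uF_u^s(z_u)+\sum_{uv}F_{uv}^s(z_u,z_v)
    \quad\text{is independent of }(z_u)_{u\in\cC}.
  \end{equation}

  Only the term $F_{uv}^s$ involves both $z_u$ and $z_v$, so its mixed second
  differences vanish.  If $(z_0,z_0')$ minimizes $F_{uv}^s$, we obtain
  \[
    F_{uv}^s(z,z')=
    \underbrace{F_{uv}^s(z,z_0')}_{=:\,G_{uv}^s(z)}
    +\underbrace{F_{uv}^s(z_0,z')-F_{uv}^s(z_0,z_0')}_{=:\,G_{vu}^s(z')},
  \]
  where both summands are nonnegative integers.  Put
  $g_{uv}=\sum_{s,z}G_{uv}^s(z)$, and define $g_{vu}$ likewise.  Each filler is
  counted at one triple $(s,z,z')$.  The link is counted at two triples, whose
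  values of $s$ differ by $3$.  Summing over all triples gives
  \[
    p_vg_{uv}+p_ug_{vu}=p_u+p_v.
  \]
  Reducing modulo $p_u$ and modulo $p_v$ shows that $g_{uv}$ and $g_{vu}$ are
  positive, so both equal one.

  After this substitution, \eqref{eq:constant} is a sum of functions of one
  variable each.  Hence, for every $u$ and $s$,
  \[
    F_u^s(z)+\sum_{v:\,uv\in E(H)}G_{uv}^s(z)
  \]
  is a nonnegative integer $b_u^s$ independent of $z$.  Summing over $s$ and
  $z$ gives $p_u\sum_sb_u^s=(p_u-\deg u)+\deg u=p_u$.  So $b_u^s\ne0$ for
  exactly one value $s=\kappa(u)$.

  Thus the anchors of $u$ are due only on days congruent to $\kappa(u)$
  modulo~$6$, and the jobs of an edge $uv$ only on days congruent to
  $\kappa(u)$ or $\kappa(v)$.  The link forces
  $\kappa(v)\equiv\kappa(u)+3\pmod6$.  Since $H$ is connected, the lemma
  follows for $3\cR$.  The argument for $3\cR'$ is identical.
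\end{proof}

The plugs fill $2w-|\cC|$ cells.  Let $\cC^*$ be the board formed by the other
cells, so that $|\cC^*|=|\cC|$.  Parametrize the three phases by
\begin{equation}\label{eq:phases}
  t=3t'+\phi,\qquad \phi\in\{0,2,4\},
\end{equation}
so that $t\equiv t'\pmod2$.  In the variable $t'$, the jobs of each phase tile
$\cC^*$ with their periods divided by three.  They therefore have weight
$|\cC|/2$, which is the weight of one ruler.  By Lemma~\ref{lem:phase}, each
ruler has a phase to itself, and $\cJ$ has the third phase.  In particular,
both $\cR$ and $\cJ$ tile $\cC^*$.

\begin{lemma}[A ruler determines the board]\label{lem:board}
  The board $\cC^*$ equals $\cC$, up to exchanging the parities and reversing
  the hours.
\end{lemma}

\begin{proof}
  Consider the tiling of $\cC^*$ by $\cR$ just obtained.  Each anchor stays in
  one cell.  Anchors of distinct $u,v\in\cC$ cannot share a cell: their periods
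  have greatest common divisor $2$, so they would have a common due day.  Every
  $u$ has an anchor and $|\cC^*|=|\cC|$.  Hence there is a bijection
  $\psi:\cC\to\cC^*$ such that all anchors of $u$ lie in $\psi(u)$.  These
  anchors leave $\psi(u)$ available only on days in at most three classes
  modulo $p_u$, which we call \emph{open} for $u$.  By Lemma~\ref{lem:phase},
  $\psi$ sends adjacent cells to cells of opposite parity.  As $H$ is
  connected, $\psi$ either preserves all parities or changes all of them.

  Fix an edge $uv$.  The days on which its link is due and which have the
  parity of $\psi(u)$ form a class modulo $2p_up_v$.  Every marker is at least
  seven.  So the Chinese remainder theorem gives a day $t$ in this class such
  that, for every cell $y\ne u,v$, neither $t$ nor $t+p_up_v$ lies in a class
  open for $y$.  On these two days the link can use only $\psi(u)$ or
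  $\psi(v)$.  By parity, it moves from $\psi(u)$ to $\psi(v)$.  Exchanging the
  roles of $u$ and $v$, we conclude that the hours of $\psi(u)$ and $\psi(v)$
  differ by at most $\lambda_{uv}$.

  The edges of length zero show that $\psi$ induces a map $\pi:[w]\to[w]$ on
  hours.  The edges of length one give $|\pi(j+1)-\pi(j)|\le1$.  If $j$ is full
  in $\cC$, its cells are sent to both cells of hour $\pi(j)$, so
  $\pi(j')\ne\pi(j)$ for all $j'\ne j$.  Of two hours at distance one or two,
  at least one is full.  Therefore $\pi(j+1)-\pi(j)$ is never zero and never
  changes sign.  So $\pi$ is the identity or the reversal $j\mapsto w+1-j$.
\end{proof}

\begin{proposition}[Soundness]\label{prop:sound}
  If $A_h$ is feasible, then $\cJ$ tiles $\cC$.
\end{proposition}

\begin{proof}
  By Lemmas~\ref{lem:walls} and~\ref{lem:undouble}, $\cK_0$ tiles the complete
  board.  Then $\cJ$ tiles $\cC^*$.  By Lemma~\ref{lem:board} and the
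  symmetries of tilings, it also tiles $\cC$.
\end{proof}

\section{Completeness}\label{sec:complete}

\begin{proposition}[Completeness]\label{prop:complete}
  If $\cJ$ tiles $\cC$, then $A_h$ is feasible.
\end{proposition}

\begin{proof}
  We first show that $\cR$ tiles $\cC$.  Split each cell $u$ into $p_u$ parts
  according to the day modulo $p_u$.  Reserve a different part for each
  neighbor $v$, say the part with residue $r_{uv}$.  The anchors of $u$ take
  the other $p_u-\deg u$ parts.

  Let the link of $uv$ be due on the days $t$ with
  \[
    t\equiv r_{uv}\pmod{p_u},\qquad t\equiv r_{vu}\pmod{p_v}.
  \]
  These days alternate in parity.  On each of them the link uses whichever of
  the cells $u,v$ has that parity, so its ascents are at most $\lambda_{uv}$.
  The two parts reserved for this edge consist of $p_v$ and $p_u$ classes of
  days modulo $2p_up_v$, respectively.  The link takes one class in each part,
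  and the $p_u+p_v-2$ fillers take the rest.  Thus $\cR$ tiles $\cC$, and so
  does $\cR'$.

  Put the plugs on the cells outside $\cC$.  Using \eqref{eq:phases}, place the
  tilings of $\cC$ by $\cR$, $\cR'$, and $\cJ$ in the three phases.  This is a
  tiling of the complete board by $\cK_0$.  A tiling by $\cK_g$ gives one by
  $\cK_{g+1}$: run the former on the even days and give the odd cells to the
  new jobs.  Hence $\cK_h$ tiles the complete board, say with routes $x_i$.

  For every due day $t$ of job $i$, execute its task at time
  $Lt+\eta x_i(t)$.  These times partition the union of the classes
  $[\eta]_L,[2\eta]_L,\ldots,[w\eta]_L$.  Give the other $L-w$ classes modulo
  $L$ to the walls.  Consecutive executions of task $i$ are
  \[
    Lm_i+\eta\bigl(x_i(t+m_i)-x_i(t)\bigr)
  \]
  slots apart.  This is at most $Lm_i+\delta_i$ when $\eta=1$ and at least
  $Lm_i-\delta_i$ when $\eta=-1$.  The schedule is therefore feasible.
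\end{proof}

\section{Explicit size and proof of the main theorem}\label{sec:size}

The rulers use at most $4w$ markers, so Chebyshev's bound shows that every
marker is $O(w\log(2w))$.  The graph $H$ has at most $3w$ edges.  Hence $\cK_0$
has $O(w^2\log(2w))$ jobs, each of period $O(w^2\log^2(2w))$.  The doublings
multiply these periods by $2^h$ and add $hw$ jobs whose periods sum to less
than $2^{h+1}w$.  By \eqref{eq:target}, the unary length of $A_h$ is
$O(2^hw^6\log^3(2w))$.  In particular, for an absolute integer constant $C$,
\begin{equation}\label{eq:size}
  N\le Cw^7\,2^h.
\end{equation}
The instance can be written down in time polynomial in $w$ and $2^h$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Membership in PSPACE was noted in Section~\ref{sec:model}.  Let
  $0\le\gamma<2$.  Choose the least $h$ that satisfies \eqref{eq:h} and
  \[
    2^{(2-\gamma)h}\ge7w\,(Cw^7)^\gamma.
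  \]
  Since $\gamma$ is fixed, $2^h$ is polynomial in $w$.  By
  Proposition~\ref{prop:density} and \eqref{eq:size},
  \[
    |\dens(A_h)-1|\le7w\cdot4^{-h}\le(Cw^72^h)^{-\gamma}\le N^{-\gamma}.
  \]
  By Propositions~\ref{prop:sound} and~\ref{prop:complete}, for either value
  of $\eta$,
  \[
    \cJ\text{ tiles }\cC
    \quad\Longleftrightarrow\quad
    A_h\text{ is feasible}.
  \]
  Theorem~\ref{thm:source} now gives (i), and with it the PSPACE-completeness
  of the unrestricted problems.

  Let $\gamma\ge2$.  By Lemma~\ref{lem:gap}, the YES-instances of either
  restricted problem are exactly the feasible packing instances of density
  one.  In unary this language is NP-complete by \cite[Theorem~1.1]{KLS},
  which gives (ii).
\end{proof}

\section{Densities away from one}\label{sec:windows}

\subsection{Hard density intervals}

We use a standard reduction for instances with a task of period two; compare
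\cite{KS,KK}.

\begin{lemma}[Halving]\label{lem:halve}
  Let $k\ge1$ and $a_1,\ldots,a_k\ge2$.  The instance $(2,a_1,\ldots,a_k)$ is
  feasible if and only if $(b_1,\ldots,b_k)$ is, where $b_i=\lfloor a_i/2\rfloor$
  for packing and $b_i=\lceil a_i/2\rceil$ for covering.
\end{lemma}

\begin{proof}
  Given a schedule for $(b_i)$, insert the new task in every second slot.
  Conversely, delete the slots of the first task from a feasible schedule.  For
  packing, no two surviving slots were adjacent.  So any $b_i$ consecutive
  surviving slots lay in an interval of length at least $2b_i+1\ge a_i$ that
  contained no other surviving slot, and one of them holds task $i$.  For
  covering, no two deleted slots were adjacent.  So any $b_i$ consecutive
  surviving slots lay in an interval of length at most $2b_i-1\le a_i$, and at
  most one of them holds task $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:windows}(i) and (ii)]
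  For $j\ge1$ define
  \[
    D_j=\begin{cases}
      \{2^j,\ldots,3\cdot2^{j-1}-1\}&\text{for packing},\\
      \{2^{j-1}+1,\ldots,2^j\}&\text{for covering}.
    \end{cases}
  \]
  Then $D_1=\{2\}$, and the rounded halving in Lemma~\ref{lem:halve} maps
  $D_{j+1}$ into $D_j$.  So for any choice of $d_j\in D_j$, an instance
  $A=(a_1,\ldots,a_k)$ is feasible exactly when
  \[
    A'=(d_1,\ldots,d_r,2^ra_1,\ldots,2^ra_k)
  \]
  is feasible.

  Let $J_j$ be the closed real interval between the least and greatest values
  of $\sum_{i\ge j}1/d_i$.  Thus $J_1=[\rho_0,1]$ for packing and
  $J_1=[1,\alpha^*]$ for covering.  Let $j\ge2$.  For packing,
  $3\cdot2^{i-1}-1\ge\frac{11}8\,2^i$ when $i\ge3$, so $J_{j+1}$ has length at
  least $\frac3{11}\,2^{-j}$.  The reciprocals of consecutive elements of $D_j$
  differ by at most $\frac15\,2^{-j}$.  For covering,
  $2^{i-1}+1\le\frac58\,2^i$ when $i\ge3$, and the corresponding bounds are
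  $\frac35\,2^{-j}$ and $\frac12\,2^{-j}$.  In both cases
  \[
    J_j=\bigcup_{d\in D_j}\Bigl(\frac1d+J_{j+1}\Bigr),
  \]
  and this identity is trivial for $j=1$.  Hence every point of $J_1$ equals
  $\sum_{j\ge1}1/d_j$ for some choice of the $d_j$.

  Make this choice for a point of $I\cap J_1$.  If $r$ is a large enough
  constant, then $\dens(A')\in I$ whenever $\dens(A)\le2$.  The map
  $A\mapsto A'$ is then a polynomial-time reduction from the problem in
  Theorem~\ref{thm:main} with $\gamma=0$.
\end{proof}

\subsection{Packing just above \texorpdfstring{$5/6$}{5/6}}

This subsection concerns packing only.  Following Kawamura~\cite{Kaw}, we allow
real periods.  A task of period $a$ has \emph{rate} $x=1/a$ and must be
executed at least $\lfloor\ell x\rfloor$ times in every interval of length
$\ell$.  For integer periods this agrees with the earlier definition.  We use
the following computer-verified result, in the form stated in
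\cite[Section~1]{KK}.

\begin{lemma}[{Kawamura \cite[Lemma~6]{Kaw}}]\label{lem:kawamura}
  Every instance with periods in $\{1,\ldots,11\}\cup(11,22]$ and density less
  than $5/6+1/22$ is feasible.
\end{lemma}

View an instance as a list of rates.  A \emph{merge} replaces $r\ge1$ rates,
each at most $x$, by the single rate $rx$.  If the new list is feasible, then
so is the old one, because the $r$ tasks can share the slots of the new task in
cyclic order.  A \emph{basic merge} replaces the two smallest rates
$x_1\le x_2$ by $2x_2$.  For a list $B$ with smallest rate $x_1$, define
\[
  \Phi(B):=\dens(B)-\min\{x_1,1/22\}.
\]
A basic merge with $x_2\le1/22$ does not increase $\Phi$: the density grows by
$x_2-x_1$, and the new smallest rate is at least $x_2$.

Suppose that the periods of $B$ lie in $\{1,\ldots,11\}\cup(11,\infty)$.  Apply
basic merges while two rates are below $1/22$, and then raise the last such
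rate, if there is one, to $1/22$.  The result has density at most
$\Phi(B)+1/22$.  So Lemma~\ref{lem:kawamura} gives
\begin{equation}\label{eq:fold}
  \Phi(B)<5/6\quad\Longrightarrow\quad B\text{ is feasible}.
\end{equation}
This is Kawamura's folding argument.  We improve it by allowing one merge of
three rates.  Call a rate \emph{light} if it is at most $1/66$.

\begin{lemma}[Light tasks give slack]\label{lem:light}
  Let $0<\mu\le1/132$, and let $A$ be an instance with integer periods whose
  light rates sum to at least $\mu$.  If $\dens(A)\le5/6+\mu/3$, then $A$ is
  feasible.
\end{lemma}

\begin{proof}
  Apply basic merges while two rates are below $\mu$.  These merges consume and
  create only light rates.  The resulting list $B$ satisfies
  $\Phi(B)\le\Phi(A)<\dens(A)$.  If $B$ has just one light rate, then $\Phi(B)$
  is the sum of the other rates.  This is at most $\dens(A)-\mu$, so
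  \eqref{eq:fold} applies.

  Otherwise the second smallest rate $x_2$ of $B$ lies in $[\mu,1/66]$.  Let
  $x_1\le\cdots\le x_n$ be the rates below $2x_2$, and put $x_{n+1}:=2x_2$.
  Write $g_j=x_{j+1}-x_j$ for $j\in[n]$, and let $G=g_2+g_4+\cdots$.  Note that
  $g_2+g_3+\cdots+g_n=x_2$.

  If $G\ge x_2/3$, merge the pairs $(x_1,x_2),(x_3,x_4),\ldots$, replacing each
  by twice its larger member, and raise an unpaired $x_n$ to $2x_2$.  The
  density grows by $g_1+g_3+\cdots=g_1+x_2-G$.

  If $G<x_2/3$, then $n\ge3$.  Merge $x_1,x_2,x_3$ into $3x_3$, merge the pairs
  $(x_4,x_5),(x_6,x_7),\ldots$, and raise an unpaired $x_n$ to $2x_2$.  The
  density grows by $g_1+g_2+G\le g_1+2G$.

  In both cases the density grows by at most $g_1+2x_2/3$.  The smallest rate
  becomes at least $2x_2=x_1+g_1+x_2$, and $2x_2\le1/22$.  So $\Phi$ drops by
  at least $x_2/3\ge\mu/3$, to a value below $5/6$.  Every new rate is less
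  than $6x_2\le1/11$, and hence \eqref{eq:fold} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:windows}(iii)]
  There are finitely many lists $A_0$ with periods in $[65]$ and density at
  most one.  Hence there is an integer $a^*\ge66$ with the following property.
  Whenever such a list remains feasible after adding one task of some integer
  period, it remains feasible after adding one task of period $a^*$.  Put
  $\mu=1/(2a^*)$ and $\varepsilon_0=\mu/3$.

  Let $\dens(A)\le5/6+\varepsilon_0$, and let $A_0$ be the list of its periods
  below $66$.  If the light rates sum to at least $\mu$, then $A$ is feasible
  by Lemma~\ref{lem:light}.  If there are no light rates, then $A=A_0$ and the
  answer is read from a finite table.

  In the remaining case, we claim that $A$ is feasible exactly when $A_0$
  together with one task of period $a^*$ is feasible, which is again a table
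  entry.  Necessity follows from the choice of $a^*$.  For sufficiency, apply
  basic merges to the sublist of light rates until one rate remains.  The sum
  of this sublist minus its minimum never increases, so it stays below $\mu$.
  The last merge, if there is one, therefore produces a rate below $2\mu$.
  Thus all the light tasks can be served by one task of period $a^*$.
\end{proof}

\appendix
\section{PSPACE-hardness of Notched Daily Scheduling}\label{app:source}

We prove Theorem~\ref{thm:source} through a periodic version of the timetable
problem of Even, Itai, and Shamir~\cite{EIS}.  Our starting point is the
following theorem.

\begin{theorem}[Orlin \cite{Orl}]\label{thm:orlin}
  Given a CNF formula $F$ on two copies of a set of Boolean variables, it is
  PSPACE-complete to decide whether some periodic sequence of assignments
  $(\alpha_s)_{s\in\Z}$ satisfies $F(\alpha_{s-1},\alpha_s)$ for all $s$.
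\end{theorem}

The problem is usually stated for infinite sequences.  This is equivalent,
since an infinite sequence must repeat an assignment.

Say that a literal has \emph{delay} $\tau\in\{0,1\}$ if it is evaluated under
$\alpha_{s-\tau}$.  For each variable $x$, introduce a variable $x'$ and two
clauses expressing $\alpha_s(x')=\alpha_{s-1}(x)$.  In the original clauses,
use $x'$ in place of the delayed copy of $x$.  Discard tautological clauses and
repeated literals.  We may thus assume that every clause is nonempty, involves
distinct variables, and has at most one literal of delay one.

\subsection{Periodic timetables}

A \emph{timetable graph} is a bipartite multigraph with left and right
vertices, a set $S_v$ of colors for each vertex $v$, and a delay
$\tau_e\in\{0,1\}$ for each edge $e$.  We write $e=uv$ with $u$ on the left.  A
\emph{timetable} assigns colors $\chi(e,s)\in S_u\cap S_v$, periodically in
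$s\in\Z$, so that for every $s$:
\begin{itemize}
  \item at each left vertex, the colors $\chi(e,s)$ of the incident edges are
    distinct;
  \item at each right vertex, the colors $\chi(e,s-\tau_e)$ of the incident
    edges are distinct.
\end{itemize}

Build such a graph $G$ from the formula.  Number the occurrences of each
variable $x$ as $1,\ldots,r$, with the positive occurrences first.  Create a
left vertex $x$ with $S_x=\{(x,0),\ldots,(x,r)\}$.  Occurrence $j$ has the
\emph{lower} color $(x,j-1)$ and the \emph{upper} color $(x,j)$.  Its
\emph{false} color is the lower one if the occurrence is positive and the upper
one if it is negative.

For each clause $c$, create a right vertex $c$ whose colors are the lower and
upper colors of its occurrences.  Each occurrence gives an edge from its
variable to its clause, with the delay of the literal.  The only colors
available to this edge are its lower and upper colors.  Finally, create a left
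vertex $z_c$ whose colors are the false colors of the occurrences in $c$, and
join it to $c$ by a \emph{selector} edge of delay zero.  Every vertex $v$ of
$G$ satisfies $\deg v\le|S_v|$.

\begin{lemma}\label{lem:timetable}
  The formula has a periodic solution if and only if $G$ has a timetable.
\end{lemma}

\begin{proof}
  Given a solution, let all edges at $x$ take their upper colors at time $s$ if
  $\alpha_s(x)$ is true, and their lower colors otherwise.  An occurrence then
  has its false color exactly when its literal is false.  At time $s$, let the
  selector of each clause take the false color of the first literal that
  satisfies the clause.  This is a timetable.

  Conversely, given a timetable, let $\alpha_s(x)$ be true exactly when some
  positive occurrence of $x$ has its upper color at time $s$.  If occurrence
  $j$ has its upper color, then occurrence $j+1$ must have its upper color too,
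  and so on.  As the positive occurrences come first, a negative occurrence can
  have its lower color only when $\alpha_s(x)$ is false.  Thus any occurrence
  that avoids its false color at time $s$ is true under $\alpha_s$.  The
  selector of $c$ at time $s$ takes the false color of some occurrence $e$ in
  $c$.  Then $\chi(e,s-\tau_e)$ is not that color, so the clause is satisfied.
\end{proof}

We next enlarge $G$ to a graph $\widehat G$ in which every color of every
vertex must be used.  For each vertex $v$, add a mirror vertex $\bar v$ on the
opposite side, with $S_{\bar v}=S_v$.  For each edge $e=uv$, add an edge
$\bar e=\bar v\bar u$ of delay $1-\tau_e$.  Join each $v$ to $\bar v$ by
$|S_v|-\deg_Gv$ parallel \emph{spare} edges.  These have delay one if $v$ is a
left vertex of $G$ and delay zero otherwise.  The graph $\widehat G$ has three
properties.
\begin{enumerate}[label=(\alph*)]
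  \item Every vertex $v$ has degree $|S_v|$, and each color belongs to equally
    many left and right vertices.
  \item If an edge $uv$ of $G$ has delay one, then all other edges of
    $\widehat G$ at $v$ have delay zero.
  \item Every timetable of $G$ extends to $\widehat G$.
\end{enumerate}
Property (a) is immediate, and (b) holds because a clause has at most one
delayed literal.  For (c), put $\chi(\bar e,s)=\chi(e,s-\tau_e)$.  If $v$ is a
right vertex of $G$, the mirrored edges show the same colors at $\bar v$ at
time $s$ as the edges of $G$ show at $v$ at time $s$.  If $u$ is a left vertex
of $G$, they show the same colors at $\bar u$ at time $s+1$ as the edges of $G$
show at $u$ at time $s$.  In either case the spare edges can take the missing
colors, in a fixed order.

\subsection{From timetables to tilings}

\begin{proof}[Proof of Theorem~\ref{thm:source}]
  Number the vertices on each side of $\widehat G$ by $1,\ldots,n$ and the
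  colors by $1,\ldots,q$.  For a left vertex $u$, a right vertex $v$, and a
  color $\omega$, define
  \[
    \xi(u,\omega)=3(qu+\omega),\qquad
    \zeta(v,\omega)=3\bigl(q(n+1)v+\omega\bigr).
  \]
  Both maps are injective.  Let $X=\{\xi(u,\omega):\omega\in S_u\}$ and
  $Y=\{\zeta(v,\omega):\omega\in S_v\}$, where $u$ and $v$ range over the two
  sides.  Then $\max X<\min Y$, and by (a) both sets have $|E(\widehat G)|$
  elements.  Put $w=\max Y$.  Obtain $\cC$ from the complete board by removing
  the odd cells of the hours in $X$ and the even cells of the hours in $Y$.
  This board is notched.

  For each edge $e=uv$ of $\widehat G$, set
  \[
    m_e=2\tau_e+1,\qquad \delta_e=3q\bigl((n+1)v-u\bigr),
  \]
  so that $0<\delta_e\le w$.  The list $\cJ$ has $m_e$ \emph{shuttles}
  $(m_e,\delta_e)$ for each edge $e$, and one job $(1,0)$ for each full hour.
  Its weight is $|E(\widehat G)|+w-|X|-|Y|=|\cC|/2$.  So $(\cC,\cJ)$ is a valid
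  instance, and it can be constructed in polynomial time.

  We record two identities.  Reducing first modulo $q$ and then modulo $n+1$
  shows that, for $e=uv$,
  \begin{equation}\label{eq:difference}
    \zeta(v',\omega')-\xi(u',\omega)=\delta_e
    \quad\Longleftrightarrow\quad
    u'=u,\ \ v'=v,\ \ \omega'=\omega.
  \end{equation}
  By (a), the colors cancel in the difference of the sums of $Y$ and $X$, and
  each vertex is counted once per incident edge.  Hence
  \begin{equation}\label{eq:sum}
    \sum_{y\in Y}y-\sum_{x\in X}x=\sum_{e\in E(\widehat G)}\delta_e.
  \end{equation}

  Suppose that $G$ has a timetable, and extend it to $\widehat G$ by (c).  Put
  the jobs $(1,0)$ on the full hours.  Give the shuttles of $e=uv$ distinct
  classes modulo $m_e$.  The one due on day $2s$ uses hour $\xi(u,\chi(e,s))$
  on that day.  On its next due day $2(s+\tau_e)+1$, it uses hour
  $\zeta(v,\chi(e,s))$.  This move has ascent $\delta_e$, and the following
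  move, from $Y$ back to $X$, is a descent.  The timetable conditions and (a)
  say that every hour of $X$ is used exactly once on each even day, and every
  hour of $Y$ exactly once on each odd day.  Thus $\cJ$ tiles $\cC$.

  Conversely, suppose that $\cJ$ tiles $\cC$.  Each job $(1,0)$ occupies an
  entire full hour, and together they occupy all full hours.  Shuttles have odd
  periods, so each one alternates between $X$ on even days and $Y$ on odd days.
  Call a move from $X$ to $Y$ a \emph{trip}.  Let $2P$ be a common period of
  all routes, with $3\mid P$.  In one period, the shuttles of each edge make
  $P$ trips in total.  Also, $P$ trips start at each hour of $X$ and $P$ trips
  end at each hour of $Y$.  By \eqref{eq:sum}, the total ascent of the trips is
  $P\sum_e\delta_e$, which is the most that the ascent bounds permit.  So every
  trip of a shuttle of $e=uv$ has ascent exactly $\delta_e$.  By
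  \eqref{eq:difference}, it goes from $\xi(u,\omega)$ to $\zeta(v,\omega)$ for
  some $\omega\in S_u\cap S_v$.

  We claim that each edge $e=uv$ of $G$ starts exactly one trip on every even
  day.  This is clear if $\tau_e=0$.  If $\tau_e=1$, then by (a) and (b) the
  other edges at $v$ fill exactly $|S_v|-1$ of the hours $\zeta(v,\omega)$ on
  each odd day.  So exactly one trip of $e$ ends on each odd day, and the claim
  follows.

  Let $\chi(e,s)$ be the color of the trip of $e$ that starts on day $2s$.
  This trip ends on day $2(s+\tau_e)+1$.  Since the routes are disjoint and
  periodic, $\chi$ is a timetable of $G$.  Lemma~\ref{lem:timetable} and
  Theorem~\ref{thm:orlin} complete the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{EIS}
S.~Even, A.~Itai, and A.~Shamir.
On the complexity of timetable and multicommodity flow problems.
\emph{SIAM J. Comput.}, 5(4):691--703, 1976.

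\bibitem{FW}
N.~J. Fine and H.~S. Wilf.
Uniqueness theorems for periodic functions.
\emph{Proc. Amer. Math. Soc.}, 16:109--114, 1965.

\bibitem{Fot}
D.~Fotakis, S.~Kanellopoulos, G.~Mitropoulos, A.~Pagourtzis, C.~Papadimitriou,
C.~Pergaminelis, and T.~Tolias.
Pinwheel scheduling is PSPACE-complete.
arXiv:2611.34869, 2026.

\bibitem{Holte}
R.~Holte, A.~Mok, L.~Rosier, I.~Tulchinsky, and D.~Varvel.
The pinwheel: a real-time scheduling problem.
In \emph{Proc. 22nd Hawaii International Conference on System Sciences},
pages 693--702, 1989.

\bibitem{JL}
T.~Jacobs and S.~Longo.
A new perspective on the windows scheduling problem.
arXiv:1410.7237, 2014.

\bibitem{Kan}
S.~Kanellopoulos.
Finite pinwheel covering.
arXiv:2607.28574, 2026.

\bibitem{Kaw}
A.~Kawamura.
Proof of the density threshold conjecture for pinwheel scheduling.
\emph{Proc. Natl. Acad. Sci.}, 123(32):e2530214123, 2026.

\bibitem{KK}
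A.~Kawamura and Y.~Kobayashi.
A computer-assisted proof of the optimal density bound for pinwheel covering.
In \emph{Proc. ESA}, LIPIcs 388, Article 83, 2026. arXiv:2510.06533.

\bibitem{KKK}
A.~Kawamura, Y.~Kobayashi, and Y.~Kusano.
Pinwheel covering.
In \emph{Proc. CIAC}, LNCS 15680, pages 185--199, 2025.

\bibitem{KS}
A.~Kawamura and M.~Soejima.
Simple strategies versus optimal schedules in multi-agent patrolling.
\emph{Theoret. Comput. Sci.}, 839:195--206, 2020.

\bibitem{KM}
R.~Kleinberg and A.~Mishra.
NP-hardness and a PTAS for the pinwheel problem.
arXiv:2604.13974, 2026.

\bibitem{KLS}
Y.~Kobayashi, B.~Lin, and J.~Swernofsky.
Dense pinwheel packing is strongly NP-complete.
arXiv:2609.20075, 2026.

\bibitem{Mis}
A.~Mishra.
An optimal density bound for discretized point patrolling.
In \emph{Proc. SODA}, pages 2846--2875, 2026.

\bibitem{Orl}
J.~B. Orlin.
The complexity of dynamic languages and dynamic optimization problems.
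In \emph{Proc. 13th STOC}, pages 218--227, 1981.

\end{thebibliography}

\end{document}
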